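\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The optimal $L^q$ comparison for first-order Hamilton--Jacobi equations: uniqueness threshold and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest $L^q$ norm, $1<q<\infty$, of a solution to $|\nabla u|=f$ with zero boundary values, when only the volume of the domain and the distribution of $f$ are given. We prove that the maximiser is unique for every datum, up to translations and sign, if and only if $q\le n/(n-1)$. In this range it is characterised by its first-order condition and solves a strictly concave problem. If $f$ lies between two positive constants, the deficit controls the square of the asymmetry of the domain for every $q$. In the uniqueness range it also controls the cube of the $W^{1,1}$ distance from the maximiser. Both exponents are optimal.
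\end{abstract}

\section{Introduction}

How large can a function be, if we know only the volume of its domain and the distribution of its slope? Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set, and let $u\in W^{1,1}_0(\Omega)$ be a generalised solution to
\begin{equation}\label{HJ}
|\nabla u|=f\quad\text{a.e. in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}

Giarrusso and Nunziante \cite{GN} answered this question for two norms (see also \cite{ArT}). In both cases the optimal domain is a ball and the optimal function is radial. Its slope increases with the radius for the $L^1$ norm, and decreases for the $L^\infty$ norm. The cases of equality for these two norms were studied in \cite{BM,M}.

Amato and Barbato \cite{AB} made the $L^1$ comparison quantitative. Assuming $0<m\le f\le M$, they showed that its deficit controls the cube of the Fraenkel asymmetry
\[
\alpha(\Omega)=\min\Big\{\frac{|\Omega\triangle B|}{|\Omega|}:\ B\text{ a ball},\ |B|=|\Omega|\Big\},
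\]
and a power of the $L^1$ distance between $u$ and its Schwarz symmetrisation $u^\sharp$. They also recall the question of comparing other norms.

For $1<q<\infty$ the problem is nonlinear, and the best arrangement of the slope depends on the datum. Alvino, Lions and Trombetti \cite{ALT} proved that the $L^q$ norm has a radial maximiser (see also \cite{FP}), and Cianchi \cite{C} gave a representation formula for its gradient. However, one is maximising a \emph{convex} functional, so a necessary condition need not single out the maximiser. To our knowledge, it was not known for which $q$ the datum determines the maximiser, and no stability estimate was available. We address both questions.

By scaling we fix $|\Omega|=\omega_n$, the volume of the unit ball. A \textbf{datum} is a non-increasing, non-negative function $\varphi\in L^1(0,1)$, $\varphi\not\equiv0$, and we set $\mu(\lambda)=|\{\varphi>\lambda\}|$. A solution to \eqref{HJ}, extended by zero, is \textbf{admissible} if $|\{f>\lambda\}|=\omega_n\mu(\lambda)$ for all $\lambda\ge0$. Let
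\[
S_q(\varphi)=\sup\Big\{\frac1{\omega_n}\int_\Omega|u|^q\,dx:\ |\Omega|=\omega_n,\ u\text{ admissible}\Big\}.
\]
For a radial slope $F\ge 0$ on $(0,1)$, we define its profile and its \textbf{flux} by
\[
W_F(r)=\int_r^1F(\sigma)\,d\sigma,\qquad \psi_F(r)=\frac1{r^{n-1}}\int_0^rW_F(\sigma)^{q-1}\sigma^{n-1}\,d\sigma .
\]

\begin{definition}
$F$ is a \textbf{rearrangement} of $\varphi$ if $s\mapsto F(s^{1/n})$ is equimeasurable with $\varphi$. It is \textbf{ordered like} a function $\chi$ if $(F(r)-F(\tilde r))(\chi(r)-\chi(\tilde r))\ge0$ for all $r,\tilde r$ outside a null set. A rearrangement $F$ is \textbf{stationary} if it is ordered like $\psi_F$.
\end{definition}

Stationarity is the first-order condition of the problem. Our main theorem says that, up to the exponent $n/(n-1)$, it has only one solution.

\begin{theorem}\label{T1}
Let $1<q\le \frac n{n-1}$ and let $\varphi$ be any datum. Then $\varphi$ has exactly one stationary rearrangement $F_\star$. Set $U(x)=W_{F_\star}(|x|)$ in $B_1$, and $U=0$ elsewhere. Every admissible $u$ satisfies
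\[
\|u\|_{L^q(\Omega)}\le\|U\|_{L^q(B_1)} .
\]
Equality holds if and only if, for some $x_0$ and up to null sets, $\Omega=B_1(x_0)$ and $u=\pm U(\cdot-x_0)$. Moreover, the superlevel sets of $F_\star$ are intervals, and their positions are the solution of a strictly concave maximisation problem.
\end{theorem}

Both the uniqueness and the shape of the maximiser are lost for every larger exponent.

\begin{theorem}\label{T2}
Let $\frac n{n-1}<q<\infty$. There is a datum, taking two positive values, with two different radially decreasing maximisers. There is also a datum, taking three positive values, for which the slope of every radially decreasing maximiser has a superlevel set that is not an interval.
\end{theorem}

Our third result is the quantitative form of the comparison. We write $u^\sharp$ for $|u|^\sharp$.

\begin{theorem}\label{T3}
Let $1<q<\infty$, let $0<m\le\varphi\le M$, let $u$ be admissible, and set
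\[
\eps=S_q(\varphi)-\frac1{\omega_n}\int_\Omega|u|^q\,dx .
\]
There is a constant $C=C(n,q,m,M)$ such that
\begin{equation}\label{stab1}
\alpha(\Omega)^2+\inf_{x_0,\pm}\|u\pm u^\sharp(\cdot-x_0)\|_{L^1(\R^n)}^4\le C\eps .
\end{equation}
If $q\le\frac n{n-1}$, then also
\begin{equation}\label{stab2}
\inf_{x_0,\pm}\|\nabla u\pm\nabla U(\cdot-x_0)\|_{L^1(\R^n)}^3\le C\eps .
\end{equation}
The exponent $2$ in \eqref{stab1} is optimal. If $m<M$, so is the exponent $3$ in \eqref{stab2}.
\end{theorem}

Estimate \eqref{stab2} controls the $L^1$ distances of $\pm u$ from $U$ and from $u^\sharp$, and that of $f$ from the radial function $|\nabla U|$. The cube appears because the flux has an interior maximum, near which steep layers can be tilted very cheaply. This does not happen for $q=1$, where the flux is $r/n$. For $q>n/(n-1)$ we show that the best exponent of the second term in \eqref{stab1} lies between $3$ and $4$, but we do not determine it.

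Theorem \ref{T1} rests on two facts, and each uses the bound $q\le n/(n-1)$. First, a Pohozaev-type identity shows that the flux of a stationary rearrangement has a single critical point. Second, the convex functional $\int W_F^q$ becomes strictly concave when nested superlevel intervals of $F$ are translated. This kind of deformation goes back to \cite{BLL}, and the concavity is in the spirit of displacement convexity \cite{Mc}.

For Theorem \ref{T3} we differentiate the asymmetry across level sets. This idea, and its combination with the inequality of Fusco and Julin \cite{FJ}, is due to Guerra, Machado and Ramos \cite{GMR}; a one-sided version appears in \cite{WL}. Among related results, Talenti \cite{Ta} treated the Lorentz norms $L^{q,1}$, for which the radial problem is linear and the exponent $n/(n-1)$ also occurs. Sharp stability for the Poisson equation is the subject of \cite{ALM}. We know \cite{C} only through the accounts in \cite{AB,AG,AGNT}, none of which reports a uniqueness theorem. We therefore claim no priority for necessary conditions on the shape of a maximiser.

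Section \ref{s2} collects the preliminaries. Theorem \ref{T1} is proved in Sections \ref{s3} and \ref{s4}, Theorem \ref{T2} in Section \ref{s5}, and Theorem \ref{T3} in Sections \ref{s6}--\ref{s8}.

\section{Notation and preliminaries}\label{s2}

We write $p=q-1$, $\theta=\frac{n-1}n$, and $P_r=n\omega_nr^{n-1}$ for the perimeter of $B_r$. A function on $(0,1)$ is regarded both as a function of the radius $r$ and of the volume variable $s=r^n$. A prime denotes $d/dr$. Norms, measures of subsets of $(0,1)$, and integrals with no indicated variable refer to $ds$. Throughout, either $1<q\le n/(n-1)$, or $q>1$ and $\varphi$ is bounded.

\subsection{Distribution function and rearrangements}

Let $K(\varphi)$ be the set of $F\ge0$ with $\int(F-\lambda)_+\le\int(\varphi-\lambda)_+$ for all $\lambda\ge0$. Equivalently,
\begin{equation}\label{K}
\int_AF\le\int_0^\infty\min\{|A|,\mu(\lambda)\}\,d\lambda\qquad\text{for every measurable }A\subset(0,1).
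\end{equation}
This set is convex, closed and uniformly integrable, hence weakly compact in $L^1$. We use three classical facts.

\begin{enumerate}
\item \textbf{(Hardy--Littlewood and Ryff, \cite[Chapter 2]{BS})} For every bounded $\chi\ge0$ there is a rearrangement of $\varphi$ ordered like $\chi$. Any such rearrangement maximises $\int\chi F$ over $K(\varphi)$.
\item \textbf{(P\'olya--Szeg\H o, \cite{BZ,CFu})} If $v\in W^{1,1}(\R^n)$ is non-negative and compactly supported, then $v^\sharp\in W^{1,1}(\R^n)$ and
\begin{equation}\label{PS}
\int_{\R^n}(|\nabla v^\sharp|-\lambda)_+\,dx\le\int_{\R^n}(|\nabla v|-\lambda)_+\,dx\qquad\text{for all }\lambda\ge0 .
\end{equation}
\item \textbf{(Brothers--Ziemer, \cite{BZ})} If moreover $\|\nabla v\|_2=\|\nabla v^\sharp\|_2<\infty$, and $\nabla v^\sharp\neq0$ a.e. in $\{0<v^\sharp<\sup v^\sharp\}$, then $v$ is a translate of $v^\sharp$.
\end{enumerate}

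\subsection{Rearrangement of the gradient}

Set $J(F)=\int W_F^q$. The theorem of Fubini and the inequality of Minkowski give, for $\gamma\ge1$,
\begin{equation}\label{basic}
\int W_F^p\,W_G=\int\psi_FG,\qquad \|W_G\|_\gamma\le\frac1n\int_0^1|G|\,s^{\frac1\gamma-\theta}\,ds .
\end{equation}
If $F\in K(\varphi)$ and $F\ne0$, then $\psi_F$ is continuous on $[0,1]$ and vanishes exactly at $0$. This is clear for bounded $F$. Otherwise $r^{n-1}W_F(r)\to0$ as $r\to0$ and $(n-1)p\le1$, so $W_F^p=o(1/r)$. If $W_F$ is bounded, then $\psi_F\in C^1[0,1]$ and
\begin{equation}\label{dpsi}
\psi_F'(r)=W_F(r)^p-(n-1)\frac{\psi_F(r)}r=W_F(r)^p-(n-1)\int_0^1W_F(r\tau)^p\tau^{n-1}\,d\tau .
\end{equation}
By the strict convexity of $t^q$,
\begin{equation}\label{D}
D(G,F):=J(G)-J(F)-q\int\psi_F(G-F)\ge0,
\end{equation}
with equality only if $G=F$. The next result is essentially contained in \cite{ALT,FP}. We include a short proof along the lines of \cite{Bu}.

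\begin{prop}\label{exist}
$S_q(\varphi)=\max_{K(\varphi)}J$, and every maximiser of $J$ is a stationary rearrangement.
\end{prop}

\begin{proof}
Let $F_j\rightharpoonup F$ in $K(\varphi)$. The profiles of $F_j\ind_{\{r>\eta\}}$ converge pointwise and boundedly. Those of $F_j\ind_{\{r<\eta\}}$ are uniformly small in $L^q$ for small $\eta$, by \eqref{basic}. Hence $J(F_j)\to J(F)$, and $J$ has a maximiser.

Let $F$ be any maximiser, and let $G$ be a rearrangement ordered like $\psi_F$. Then $J(G)\ge J(F)+D(G,F)$, so $G=F$. In particular $W_F(|x|)$ is admissible. Conversely, if $u$ is admissible, then $u^\sharp=W_g(|x|)$ with $g\in K(\varphi)$, by \eqref{PS}.
\end{proof}

\subsection{A quantitative inequality}

\begin{theorem}[Fusco--Julin \cite{FJ}]\label{FJ}
Let $E$ be a set of finite perimeter with $|E|=|B_r|$ and outer normal $\nu$. There is $y\in\R^n$ such that
\[
\frac{|E\triangle B_r(y)|^2}{r^{n+1}}+\int_{\partial^*E}\Big|\nu-\frac{x-y}{|x-y|}\Big|^2d\Hn\le C(n)\,\big(P(E)-P_r\big).
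\]
\end{theorem}

\subsection{Rescaling and bounded data}

When $m\le\varphi\le M$, we divide $u$ by $M$ and assume $M=1$. The letters $c,C,c_0,c_1,\dots$ then denote positive constants depending only on $n,q,m$.

If $m\le F,G\le1$, then $m(1-r)\le W_F\le1-r$, so $cr\le\psi_F\le Cr$. By \eqref{dpsi} there is $c_0$, which we choose with $(1-c_0)^n\ge3/4$, such that
\begin{equation}\label{ends}
\psi_F'\ge c_0\ \text{ for }r\le c_0,\qquad \psi_F'\le-c_0\ \text{ for }r\ge1-c_0 .
\end{equation}
By Taylor's formula,
\begin{equation}\label{star}
c\|W_G-W_F\|_*^2\le D(G,F)\le C\|W_G-W_F\|_*^2,\qquad\text{where }\ \|w\|_*^2=\int(1-r)^{q-2}w^2 .
\end{equation}

\section{Shape of the stationary rearrangements}\label{s3}

In this section and the next, $1<q\le n/(n-1)$. Let $F\ge0$ have bounded profile $W=W_F$, and let $\psi=\psi_F$. Where $W>0$, we set $k=n\psi/(rW^p)$. Then $k\ge1$, and \eqref{dpsi} gives
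\begin{equation}\label{z}
\psi'=W^p(1-\theta k),\qquad (r^n\psi')'=r^{n-1}W^p\Big(1-\frac{p\,rF}{W}\Big).
\end{equation}
These two formulas hold for every $q>1$. We want to show that $prF>W$ near every critical point of $\psi$. Define
\[
\Theta(k)=\Big(\frac nq-n+1\Big)(k-1)+\frac{np}q\Big(1-\frac1k\Big).
\]
This function is increasing, and $\Theta(1/\theta)=\frac1{q(n-1)}\ge\frac1n$. So we can fix $k_0<1/\theta$ with
\begin{equation}\label{k0}
(n+1)\Theta(k)\ge1+\frac1{2n}\qquad\text{for }k\ge k_0 .
\end{equation}

\begin{lemma}\label{virial}
Suppose that $F$ is ordered like $\chi\in C^1[0,1]$. For a.e. $r$ with $W(r)>0$,
\[
\frac{p\,rF(r)}{W(r)}\ge(n+1)\Theta(k(r))-\frac{(n+1)p}{r^{n-1}\psi(r)W(r)}\int_0^r\sigma^n|F(\sigma)-F(r)|\,|\psi'-\chi'|\,d\sigma .
\]
\end{lemma}

\begin{proof}
Put $t=W(r)$, $\Pi(\sigma)=\sigma^{n-1}\psi(\sigma)$ and $Q=\int_0^rW^q\sigma^{n-1}d\sigma$. Since $F=-W'$ and $\sigma^n\psi'=\sigma^nW^p-(n-1)\Pi$, integration by parts gives
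\begin{equation}\label{poho}
\int_0^r\sigma^nF\psi'\,d\sigma=\Big(\frac nq-n+1\Big)Q+(n-1)t\,\Pi(r)-\frac{r^nt^q}q .
\end{equation}
We have $r^nt^q=nt\,\Pi(r)/k$. Since $p\le1$, the inequalities of Jensen and Bernoulli give
\[
Q\ge t\,\Pi(r)\,k^{1/p}\ge t\,\Pi(r)\Big(1+\frac{k-1}p\Big).
\]
The coefficient of $Q$ in \eqref{poho} is non-negative. Therefore
\begin{equation}\label{low}
\int_0^r\sigma^nF\psi'\,d\sigma\ge\frac{t\,\Pi(r)}p\,\Theta(k).
\end{equation}

Next we claim that, for a.e. $r$,
\begin{equation}\label{Gpos}
\mathcal G(\sigma):=\int_r^\sigma\big(F(\xi)-F(r)\big)\chi'(\xi)\,d\xi\ge0\qquad\text{for all }\sigma\in[0,1].
\end{equation}
By truncation we may assume that $F$ is bounded, and we discard the null set in the definition of ordering. Let $\mathcal B(\tau)=\sup\{F(\xi):\chi(\xi)<\tau\}$, with $\sup\emptyset=0$. This function is non-decreasing, and $F=\mathcal B(\chi)$ except where $\chi$ is one of the countably many jump points of $\mathcal B$. On that set $\chi'=0$ a.e. Hence
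\[
\mathcal G(\sigma)=\int_{\chi(r)}^{\chi(\sigma)}\big(\mathcal B(\tau)-F(r)\big)\,d\tau .
\]
The integrand is non-negative for $\tau>\chi(r)$ and non-positive for $\tau<\chi(r)$. This proves the claim, and it follows that
\begin{equation}\label{neg}
\int_0^r\sigma^n\big(F-F(r)\big)\chi'\,d\sigma=-n\int_0^r\sigma^{n-1}\mathcal G\,d\sigma\le0 .
\end{equation}

Finally, $\Pi(\sigma)/\sigma^n$ is non-increasing, so
\begin{equation}\label{up}
\int_0^r\sigma^n\psi'\,d\sigma=r\Pi(r)-n\int_0^r\Pi\,d\sigma\le\frac{r\Pi(r)}{n+1}.
\end{equation}
We write $F\psi'=F(r)\psi'+(F-F(r))\chi'+(F-F(r))(\psi'-\chi')$ in \eqref{low}, and conclude by \eqref{neg} and \eqref{up}.
\end{proof}

\begin{prop}\label{shape}
Let $F$ be a stationary rearrangement. Then $W$ is bounded, and there is $r_*\in(0,1)$ with $\psi'>0$ on $[0,r_*)$ and $\psi'<0$ on $(r_*,1]$. Up to a null set, $\{F>0\}=(r_-,1)$ for some $r_-<r_*$.
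\end{prop}

\begin{proof}
Since $\psi$ vanishes only at $0$, the ordering shows that $F$ is bounded near $0$. Hence $W$ is bounded, and Lemma \ref{virial} applies with $\chi=\psi$.

Let $R$ be the first zero of $W$. By \eqref{dpsi}, $\psi'(0)>0$ and $\psi'<0$ on $[R,1]$. Near a zero of $\psi'$ in $(0,R)$ we have $k>k_0$. There $r^n\psi'$ is strictly decreasing, by the lemma, \eqref{z} and \eqref{k0}. So $\psi'$ has exactly one zero $r_*$.

It follows that $\{F>0\}$ is, up to a null set, a superlevel set of $\psi$, namely an interval $(r_-,R)$ containing $r_*$. Suppose that $R<1$, and take $r\in(R,1)$ for which \eqref{Gpos} holds and $F(r)=0$. Then $t=0$, so the integral in \eqref{poho} is non-negative. By \eqref{neg} it is strictly negative, because $\mathcal G'=F\psi'\not\equiv0$ on $(0,r)$. Hence $R=1$.
\end{proof}

For the stability theorem we need a robust version of this proposition.

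\begin{prop}\label{robust}
There is $\eta_0=\eta_0(n,q,m)>0$ with the following property. Let $m\le F\le1$ be ordered like $\chi\in C^1[0,1]$, with $\|\chi'-\psi_F'\|_\infty\le\eta_0$. Then there is $r_*\in[c_0,1-c_0]$ such that
\[
(r_*-r)\psi_F'(r)\ge c\,(r-r_*)^2\qquad\text{for all }r\in[0,1].
\]
\end{prop}

\begin{proof}
By \eqref{ends} it suffices to work on $[c_0,1-c_0]$. There $r$, $W$ and $\psi$ are bounded below. For small $\eta_0$, the error term in Lemma \ref{virial} is at most $1/(4n)$.

Let $z=r^n\psi'$. By \eqref{z} and \eqref{k0}, there is $c_1$ such that $z'\le-c_1$ a.e. on $\{|z|\le c_1\}$. Also $z(c_0)>0>z(1-c_0)$. So $z$ has a single zero $r_*$, and $|z(r)|\ge c_1|r-r_*|$.
\end{proof}

\section{Uniqueness of the maximiser}\label{s4}

In this section intervals are taken in the variable $s$. Let $\Lambda=(0,\operatorname{ess\,sup}\varphi)$. Let $\mathcal A$ be the convex set of non-decreasing functions $a:\Lambda\to[0,1]$ such that $b=a+\mu$ is non-increasing and $b\le1$. The intervals $(a(\lambda),b(\lambda))$ are nested, so
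\[
F[a]=\int_\Lambda\ind_{(a(\lambda),b(\lambda))}\,d\lambda
\]
is a rearrangement of $\varphi$. Suppose that a rearrangement is ordered like a function $\chi$ that strictly increases and then strictly decreases. Then it has this form, and the intervals are superlevel sets of $\chi$. By Proposition \ref{shape}, this applies to every stationary rearrangement.

\begin{prop}\label{concave}
The map $a\mapsto J(F[a])$ is strictly concave on $\mathcal A$, where functions equal a.e. are identified. If $m\le\varphi\le1$, then
\begin{equation}\label{strong}
J\Big(F\Big[\frac{a+\tilde a}2\Big]\Big)-\frac{J(F[a])+J(F[\tilde a])}2\ge c\int_\Lambda\mu\,(\tilde a-a)^2\,d\lambda .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: adding one layer at a time.} Let $F^\lambda=\min\{F[a],\lambda\}$. Then $\partial_\lambda W_{F^\lambda}$ is the profile of $\ind_{(a(\lambda),b(\lambda))}$. By the chain rule and \eqref{basic},
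\begin{equation}\label{layers}
J(F[a])=q\int_\Lambda\mu(\lambda)\int_0^1\psi_{F^\lambda}\big|_{s=a(\lambda)+\sigma\mu(\lambda)}\,d\sigma\,d\lambda .
\end{equation}
Fix $\lambda\in\Lambda$ and $\sigma\in(0,1)$. The point $s=a(\lambda)+\sigma\mu(\lambda)$ is an affine function of $a$, and $a(\xi)<s<b(\xi)$ for all $\xi\le\lambda$. For $0<\tau<1$, the value of $W_{F^\lambda}$ at the volume $s\tau$ is therefore
\[
Z(\tau)=\int_0^\lambda\Big(b(\xi)^{1/n}-\max\{s\tau,a(\xi)\}^{1/n}\Big)d\xi .
\]
This function is non-increasing and lies between two positive constants. The integrand in \eqref{layers} equals
\begin{equation}\label{CD}
\frac1n\,s^{1/n}\int_0^1Z^p\,d\tau=\frac1n\,s^\beta N^p,\qquad N=s^\theta\Big(\int_0^1Z^p\,d\tau\Big)^{1/p},\quad\beta=1-\theta q .
\end{equation}
The condition $q\le n/(n-1)$ means exactly that $\beta\ge0$. Moreover $\beta+p=q/n\le1$. So $(s,N)\mapsto s^\beta N^p$ is concave, and strictly increasing in $N$.

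\emph{Step 2: $N$ is concave in $a$.} If $p<1$, let $\mathcal W$ be the set of bounded, positive, non-decreasing functions $w$ on $(0,1)$ with $\int_0^1w^{p/(p-1)}d\tau=1$. If $p=1$, let $\mathcal W=\{1\}$. The reverse H\"older inequality gives $\int_0^1wZ\,d\tau\ge(\int_0^1Z^pd\tau)^{1/p}$, and also $\|w\|_1\ge1$. Equality holds in the first bound when $w$ is proportional to $Z^{p-1}$, which is non-decreasing. Hence $N=\min_{w\in\mathcal W}L_w$, where
\[
L_w=s^\theta\int_0^1wZ\,d\tau=\int_0^\lambda\Big(\|w\|_1\,s^\theta b(\xi)^{1/n}-s\,\Phi_w\Big(\frac{a(\xi)}s\Big)\Big)d\xi
\]
and $\Phi_w(t)=\int_0^1w(\tau)\max\{\tau,t\}^{1/n}d\tau$. For $0<t<1$,
\[
\frac{d\Phi_w}{dt}=\frac{t^{1/n}}n\cdot\frac1t\int_0^tw\,d\tau .
\]
This is increasing, because $w$ is non-decreasing. So $\Phi_w$ is convex, and $s\Phi_w(a/s)$ is jointly convex in $(s,a)$. The function $s^\theta b^{1/n}$ is jointly concave. Thus every $L_w$ is concave in $a$, and so is $N$. By Step 1, $J(F[a])$ is concave.

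\emph{Step 3: strictness.} Let $h=\tilde a-a$. We mark the quantities belonging to $\tilde a$ with a tilde, and those belonging to $(a+\tilde a)/2$ with a bar. Using the weight that is optimal at the midpoint, we get
\[
\bar N-\frac{N+\tilde N}2\ge\int_0^\lambda\Gamma\,d\xi,\qquad
\Gamma=\bar s^\theta\,\bar b(\xi)^{1/n}-\frac{s^\theta b(\xi)^{1/n}+\tilde s^\theta\,\tilde b(\xi)^{1/n}}2\ge0 .
\]
Now $\Gamma=0$ only if $(s,b(\xi))$ and $(\tilde s,\tilde b(\xi))$ are proportional, that is, only if $s\,h(\xi)=h(\lambda)b(\xi)$. When $h(\lambda)\ne0$, this holds for at most one $\sigma$ for each $\xi$. So $\int_0^\lambda\Gamma\,d\xi>0$ for a.e. $\sigma$, and strict concavity follows.

Finally, let $m\le\varphi\le1$. For $\xi<m$ we have $h(\xi)=0$ and $b(\xi)=\tilde b(\xi)=1$. So for $\xi<m\le\lambda$ we have $\Gamma\ge c\,\bar s^{\theta-2}h(\lambda)^2$. Moreover $\bar N\le1$, the derivative of $N^p$ is at least $p$ on $(0,1]$, and $\bar s^{\beta+\theta-2}\ge1$. Hence \eqref{CD} gains at least $c\,h(\lambda)^2$ at the midpoint. This proves \eqref{strong}.
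\end{proof}

\begin{lemma}\label{crit}
If $F[a]$ is stationary, then $J(F[\tilde a])\le J(F[a])$ for every $\tilde a\in\mathcal A$.
\end{lemma}

\begin{proof}
Let $F=F[a]$ and $h=\tilde a-a$. For $0<t\le1/2$, let $F_t=F[a+th]$ and $\eta_t=\psi_{F_t}-\psi_F$. Stationarity gives $\int\psi_F(F_t-F)\le0$. Hence, by \eqref{D},
\[
J(F_t)-J(F)\le q\int\eta_t(F_t-F)=q\int_\Lambda\int_{a(\lambda)}^{b(\lambda)}\big(\eta_t(s+th(\lambda))-\eta_t(s)\big)\,ds\,d\lambda .
\]
There are $\lambda_0<\infty$ and $s_0>0$ such that $a\ge2s_0$ on $\Lambda\cap[\lambda_0,\infty)$. This is trivial if $\varphi$ is bounded; otherwise the intervals shrink to the point $r_*^n>0$. The right-hand side above is then at most
\[
qt\Big(2\lambda_0\|\eta_t\|_\infty+\|\varphi\|_1\sup_{s\ge s_0}|\partial_s\eta_t|\Big).
\]
As $t\to0$ we have $F_t\to F$ in $L^1$, and $F_t\le\lambda_0$ for $s<s_0$. So $W_{F_t}\to W_F$ uniformly, and $\eta_t,\eta_t'\to0$ uniformly by \eqref{dpsi}. Thus $J(F_t)-J(F)\le o(t)$, and concavity concludes the proof.
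\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A stationary rearrangement exists by Proposition \ref{exist}. It is unique by Lemma \ref{crit} and Proposition \ref{concave}. Hence $F_\star$ is the only maximiser of $J$ in $K(\varphi)$. Only the case of equality remains.

Let $u$ be a maximiser and $v=|u|$. Then $v^\sharp=U$, so \eqref{PS} is an equality for every $\lambda$. For $0<t<U(0)$, apply \eqref{PS} to $\min\{v,t\}$ and to $(v-t)_+$. The two inequalities add up to the one for $v$, so both are equalities. Therefore the gradient of each truncation has the same distribution, in modulus, as that of its symmetrisation.

Let $t_*=W_{F_\star}(r_*)$. By Proposition \ref{shape}, $F_\star$ is bounded away from the point $r_*$, and positive on $(r_-,1)$. So the theorem of Brothers and Ziemer applies to $\min\{v,t\}$ for $t<t_*$, and to $(v-t)_+$ for $t>t_*$. Thus the superlevel sets of $v$ below $t_*$ are concentric balls, and so are those above $t_*$. The limiting balls $\{v>t_*\}\subset\{v\ge t_*\}$ both have radius $r_*$, so the two centres agree. Hence $v=U(\cdot-x_0)$.

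Since $U$ is continuous and positive in $B_1$, the function $u/|u|$ belongs to $W^{1,1}_{\rm loc}(B_1(x_0))$. It takes only the values $\pm1$, so it is constant. Finally, $B_1(x_0)\subset\Omega$ up to a null set, and the two volumes are equal.
\end{proof}

\begin{remark}
The inequality and its case of equality extend to $|\nabla u|\le f$. Indeed, the slope of $u^\sharp$ still belongs to $K(\varphi)$, and equality forces $|\nabla u|=f$. So Theorem \ref{T1} also covers the equations $H(\nabla u)=f$ of \cite{GN}, where $H(y)\ge\mathcal K(|y|)$ with $\mathcal K$ increasing and invertible. The datum is then given by $\mathcal K^{-1}(f)$.
\end{remark}

\section{Loss of uniqueness}\label{s5}

Let $q>n/(n-1)$, so that $-1<\frac1q-\theta<0$. A thin steep layer now has two competing positions. It can sit at the maximum of the flux, or it can form a spike at the centre.

For $A\subset(0,\infty)$ let $w_A(s)=\frac1n\int_{A\cap(s,\infty)}\sigma^{-\theta}d\sigma$. If $A\subset(0,1)$, this is the profile of $\ind_A$. By Minkowski's inequality, as in \eqref{basic}, the number $c_*=\sup_{|A|=1}\|w_A\|_q^q$ is finite. By scaling,
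\begin{equation}\label{spike}
\|w_A\|_q^q\le c_*|A|^{1+q/n},
\end{equation}
and the constant is approached by dilates of bounded sets. On the other hand, \eqref{basic} gives, as $\ell\to0$,
\begin{equation}\label{far}
\|w_A\|_q^q=o(\ell^{1+q/n})\qquad\text{if }A\subset(\sqrt\ell,1)\text{ and }|A|\le\ell .
\end{equation}

For every $\eta>0$ there is $C_\eta$ such that, for $0\le t\le2$ and $w\ge0$,
\begin{equation}\label{elem}
|(t+w)^q-t^q-qt^{p}w-w^q|\le\eta(w+w^q)+C_\eta w^{1/\theta}.
\end{equation}
Indeed, uniformly in $t$, the left-hand side is $o(w)$ as $w\to0$ and $o(w^q)$ as $w\to\infty$. We apply this to $w=Hw_A$, with $A\subset(0,1)$, $|A|=\ell$ and $H>0$. By \eqref{basic}, $\|w\|_1\le\|w\|_{1/\theta}\le H\ell$.

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Two maximisers.} Let $\psi_1$ be the flux of the constant $1$, and let $\bar\psi=\max\psi_1$. For $\kappa\in[\frac12,2]$ define $H$ by
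\[
c_*H^q\ell^{1+q/n}=\kappa\,q\bar\psi\,H\ell,
\]
and take $\varphi=1+H\ind_{(0,\ell)}$. Then $(H\ell)^{p}$ is comparable to $\ell^{\theta q-1}$, so $H\ell\to0$ as $\ell\to0$. The rearrangements of $\varphi$ are the functions $1+H\ind_A$ with $|A|=\ell$. Set $L=\frac1{\ell\bar\psi}\int_A\psi_1\in[0,1]$. By \eqref{elem}, uniformly in $A$ and $\kappa$,
\[
\mathcal E(A):=\frac{J(1+H\ind_A)-J(1)}{q\bar\psi H\ell}=L+\kappa\,\frac{\|w_A\|_q^q}{c_*\ell^{1+q/n}}+o(1).
\]
Placing $A$ near a maximum point of $\psi_1$, or choosing it almost optimal in \eqref{spike}, we get
\[
\max_A\mathcal E(A)\ge\max\{1,\kappa\}-o(1).
\]
Since $\psi_1(0)=0$, we have $|A\cap(0,\sqrt\ell)|\le(1-L+o(1))\ell$. So \eqref{spike} and \eqref{far} give
\[
\mathcal E(A)\le L+\kappa(1-L)^{1+q/n}+o(1).
\]

Fix a small $\ell$ and compare the last two bounds. For no $\kappa$ is there a maximiser with $L=\frac12$. All maximisers have $L>\frac12$ when $\kappa=\frac12$, and $L<\frac12$ when $\kappa=2$.

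Consider the set of $\kappa$ that have a maximiser with $L\ge\frac12$, and the set of $\kappa$ that have one with $L\le\frac12$. Both are non-empty, and they cover $[\frac12,2]$. Both are closed: if $\kappa_j\to\kappa$, a weak limit of maximisers is a maximiser in $K(\varphi)$, hence a rearrangement by Proposition \ref{exist}, and $L$ passes to the limit. So the two sets meet. At a common point there are two maximisers with different values of $L$.

\emph{A disconnected superlevel set.} Let $\varphi_0=1+\ind_{(0,1/2)}$ and $\varphi=\varphi_0+H\ind_{(0,\ell)}$, now with $H=\ell^{-1/n-1/q}$. Again $H\ell\to0$. A rearrangement of $\varphi$ is $F=G+H\ind_A$, where $G$ is a rearrangement of $\varphi_0$, $|A|=\ell$ and $A\subset\{G=2\}$. By \eqref{elem},
\[
J(F)=J(G)+\|Hw_A\|_q^q+o(1).
\]
Choose $A$ almost optimal in \eqref{spike}. Modify a maximiser for $\varphi_0$ on a set of measure at most $2\ell$, so that it equals $2$ on $A$ and remains a rearrangement. This shows that $S_q(\varphi)\ge S_q(\varphi_0)+c_*-o(1)$.

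Thus, along maximisers, $J(G)\to S_q(\varphi_0)$ and $\|Hw_A\|_q^q\to c_*$. By \eqref{far}, $|A\cap(0,\sqrt\ell)|>0$. Suppose that $\{F>1\}=\{G=2\}$ were an interval along a sequence $\ell\to0$. It would converge to $(0,\frac12)$, so $1+\ind_{(0,1/2)}$ would be a maximiser for $\varphi_0$. But this function is not ordered like its flux, which vanishes only at $0$. This contradicts Proposition \ref{exist}.
\end{proof}

\section{Asymmetry of the domain}\label{s6}

In this section and the next, $q>1$, $m\le\varphi\le1$ and $u$ is admissible. The left-hand sides of \eqref{stab1} and \eqref{stab2} are bounded, so we may assume that $\eps$ is small.

The function $v=|u|$ is Lipschitz on $\R^n$. Since $f\ge m$, the set $\{v>0\}$ equals $\Omega$ up to a null set, and the distribution function of $v$ is absolutely continuous. Write $v^\sharp=W_g(|x|)$. Then $W_g$ is strictly decreasing, and both $W_g$ and its inverse preserve null sets. Define
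\[
\rho=W_g^{-1}(v),\qquad E_r=\{\rho<r\},\qquad\Sigma_r=\{\rho=r\},\qquad d(r)=P(E_r)-P_r\ge0 .
\]
We have $|E_r|=|B_r|$. For a.e. $r$, the set $\Sigma_r$ agrees $\Hn$-a.e. with $\partial^*E_r$, and the outer normal is $\nu=-\nabla v/f$. The coarea formula gives, for bounded $\phi$,
\begin{equation}\label{coarea}
\int_\Omega\phi\,dx=\int_0^1g(r)\int_{\Sigma_r}\frac\phi f\,d\Hn\,dr .
\end{equation}
In particular, $\pi_r=\frac{g(r)}{P_rf}\Hn$ is a probability measure on $\Sigma_r$ for a.e. $r$. The pseudo-rearrangement of $f$, in the sense of \cite{AlT}, is
\[
F(r)=\int_{\Sigma_r}f\,d\pi_r=g(r)\frac{P(E_r)}{P_r}.
\]
So $m\le F\le1$ and $gd=P_r(F-g)$. By Jensen's inequality $F\in K(\varphi)$, and therefore
\begin{equation}\label{chain}
S_q(\varphi)-\eps=J(g)\le J(F)\le S_q(\varphi).
\end{equation}
Since $J(F)-J(g)\ge\int W_F^p(W_F-W_g)=\int\psi_F(F-g)$, we get
\begin{equation}\label{iso}
\int_0^1r\,g\,d\,dr\le C\eps,\qquad\int_0^1g\,d\,dr\le C\sqrt\eps .
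\end{equation}
The second bound follows from the first by the Cauchy--Schwarz inequality, since $gd\le P_r$ and $n\ge2$.

Finally, set $e(r)=P_r\int_{\Sigma_r}|f-g(r)|\,d\pi_r$. Then $e\ge gd$, and for $0\le r_1<1$,
\begin{equation}\label{e}
\int_{r_1}^1e\,dr\le\int_{\Omega\cap\{\rho>r_1\}}|f-F(\rho)|\,dx+C\sqrt\eps .
\end{equation}
The next lemma is a version, with a fixed centre, of the differential inequality in \cite{GMR}.

\begin{lemma}\label{ode}
For any choice of the origin, $Y(r)=|E_r\setminus B_r|$ is Lipschitz, and a.e.
\[
c\,\frac Yr-Ce\le Y'\le n\,\frac Yr+Ce .
\]
\end{lemma}

\begin{proof}
Let $O=\{v>v^\sharp\}$ and $\Sigma_r^+=\Sigma_r\setminus\overline{B_r}$. Then $Y(r)=|O\cap E_r|-|O\cap B_r|$, so by \eqref{coarea}
\[
Y'=\int_{\Sigma_r^+}\frac gf\,d\Hn-\Hn(\partial B_r\cap E_r).
\]
In particular $|Y'|\le P_r$. If $g(r)<m/2$, then $e\ge mP_r/2$, and the claim follows because $Y/r\le P_r$.

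Let $g(r)\ge m/2$, and set $T=\Hn(\Sigma_r^+)-\Hn(\partial B_r\cap E_r)$. Then $|Y'-T|\le e/g\le Ce$ and $d\le Ce$. For a Lipschitz function, the perimeter of almost every superlevel set is the $\Hn$ measure of the level set. Applying this to $\max\{v,v^\sharp\}$ and $\min\{v,v^\sharp\}$, we get for a.e. $r$
\[
T=P(E_r\cup B_r)-P_r=P(E_r)-P(E_r\cap B_r).
\]
The union and the intersection have volumes $|B_r|\pm Y$, with $Y\le|B_r|$. The isoperimetric inequality gives $cY/r\le T\le d+nY/r$.
\end{proof}

To estimate $e$ we use the level-set form of the Hardy--Littlewood deficit (compare \cite{CF}). Let $G$ be a rearrangement of $\varphi$ ordered like a continuous $\chi$. For each $\lambda$ there is $\tau_\lambda$ with $\chi\ge\tau_\lambda$ a.e. on $\{G>\lambda\}$ and $\chi\le\tau_\lambda$ a.e. elsewhere. The subsets $\{f>\lambda\}$ and $\{G(\rho)>\lambda\}$ of $\Omega$ have the same volume. If $\Delta_\lambda$ is their symmetric difference, then
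\begin{equation}\label{HL}
\omega_n\int\chi\,(G-F)=\int_m^1\int_{\Delta_\lambda}|\chi(\rho)-\tau_\lambda|\,dx\,d\lambda,\qquad|f-G(\rho)|=\int_m^1\ind_{\Delta_\lambda}\,d\lambda .
\end{equation}
Since $F(r)$ is the mean of $f$ on $\Sigma_r$, we also have
\begin{equation}\label{mean}
\int_{\Sigma_r}|f-F(r)|\,d\pi_r\le2\int_{\Sigma_r}|f-G(r)|\,d\pi_r .
\end{equation}

\begin{prop}\label{domain}
After a translation and a change of sign of $u$,
\[
\int_{1-c_0}^1e\,dr\le C\sqrt\eps,\qquad|\Omega\triangle B_1|=2Y(1)\le C\sqrt\eps,\qquad\|u-v\|_{W^{1,1}(\R^n)}\le C\eps .
\]
\end{prop}

\begin{proof}
Let $G$ be a rearrangement ordered like $\chi=\psi_F$. By \eqref{D} and \eqref{chain}, $q\int\psi_F(G-F)\le\eps$. Let $\mathcal R=\Omega\cap\{\rho>1-c_0\}$. By \eqref{ends}, the set $\mathcal R\cap\{|\psi_F(\rho)-\tau|\le t\}$ has volume at most $Ct$ for all $\tau$ and $t>0$. Hence
\[
\int_{\Delta_\lambda}|\psi_F(\rho)-\tau_\lambda|\,dx\ge c\,|\Delta_\lambda\cap\mathcal R|^2 .
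\]
By \eqref{HL}, $\int_{\mathcal R}|f-G(\rho)|\,dx\le C\sqrt\eps$. The first estimate follows from \eqref{mean} and \eqref{e}.

By \eqref{iso} there is $r_0\in(1-c_0,1)$, outside any given null set, with $g(r_0)d(r_0)\le C\eps$. Then $g(r_0)\ge F(r_0)-C\eps\ge m/2$, so $d(r_0)\le C\eps$. By Theorem \ref{FJ} we can choose the origin so that $Y(r_0)\le C\sqrt\eps$. Lemma \ref{ode} and Gronwall's inequality on $[r_0,1]$ give the second estimate.

For a.e. $r$, the set $E_r$ is the union of $\{u>W_g(r)\}$ and $\{u<-W_g(r)\}$, and their perimeters add up to $P(E_r)$. Let the smaller set have volume $\delta|B_r|$, with $\delta\le1/2$, and perimeter $\tilde P$. The isoperimetric inequality gives $\tilde P\ge\delta^\theta P_r$ and
\[
d(r)\ge\tilde P-\big(1-(1-\delta)^\theta\big)P_r\ge\tilde P-\delta P_r\ge(1-2^{-1/n})\tilde P .
\]
At $r=r_0$ this yields $\delta\le C\eps$. Since $r_0^n\ge3/4$, after a change of sign $\{u>W_g(r_0)\}$ fills more than half of $\Omega$. So the negative part is the smaller one for all $r\ge r_0$. By the coarea formula,
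\[
\int_\Omega|\nabla u_-|\,dx\le|\{u<-W_g(r_0)\}|+C\int_{r_0}^1g\,d\,dr\le C\eps .
\]
As $v-u=2u_-$, the Sobolev inequality gives the last estimate.
\end{proof}

\section{Almost radiality of the solutions}\label{s7}

We keep the origin and the sign chosen in Proposition \ref{domain}. Integrating the lower bound of Lemma \ref{ode} from $r$ to $1$, and using \eqref{e}, we get
\begin{equation}\label{inward}
\sup Y+\int_0^1\frac Yr\,dr\le C\int_\Omega|f-F(\rho)|\,dx+C\sqrt\eps .
\end{equation}

\begin{proof}[Proof of \eqref{stab1}]
The bound on $\alpha(\Omega)$ is contained in Proposition \ref{domain}. Since $\|v-v^\sharp\|_{L^1}=2\int_0^1gY\,dr$, it remains to prove that $\int_\Omega|f-F(\rho)|\,dx\le C\eps^{1/4}$. On $\mathcal R$ this was shown in the proof of that proposition.

Let $\gamma_\lambda(r)=\pi_r(\{f>\lambda\})$, so that $F=m+\int_m^1\gamma_\lambda\,d\lambda$ and $\int\gamma_\lambda=\mu(\lambda)$. Set
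\[
\zeta_\lambda=\min\{\gamma_\lambda,1-\gamma_\lambda\}\ind_{\{r<1-c_0\}},\qquad\delta_\lambda=\int\zeta_\lambda .
\]
Then $\int_{\Omega\setminus\mathcal R}|f-F(\rho)|\,dx\le2\omega_n\int_m^1\delta_\lambda\,d\lambda$. Let $r_\lambda$ be the smallest radius that splits the measure $\zeta_\lambda\,ds$ into equal halves, and let
\[
\zeta=\int_m^1\zeta_\lambda\operatorname{sign}(r-r_\lambda)\,d\lambda .
\]
The functions $\gamma_\lambda\pm\zeta_\lambda\operatorname{sign}(r-r_\lambda)$ take values in $[0,1]$ and have integral $\mu(\lambda)$. So $m\le F\pm\zeta\le1$, and $F\pm\zeta\in K(\varphi)$ by \eqref{K}. Since $W_\zeta=0$ for $r\ge1-c_0$, we get from \eqref{chain} and \eqref{star}
\[
2\eps\ge J(F+\zeta)+J(F-\zeta)-2J(F)\ge c\Big(\int W_\zeta\Big)^2 .
\]
On the other hand,
\[
n\int W_\zeta=\int r\,\zeta=\int_m^1\Big(\int\zeta_\lambda\,|r-r_\lambda|\Big)d\lambda\ge c\int_m^1\delta_\lambda^2\,d\lambda .
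\]
Hence $\int_m^1\delta_\lambda\,d\lambda\le C\eps^{1/4}$.
\end{proof}

For the rest of this section $q\le n/(n-1)$. We first show that the deficit controls its linearisation at the maximiser.

\begin{prop}\label{lin}
We have $\int\psi_{F_\star}(F_\star-F)\le C\eps$.
\end{prop}

\begin{proof}
Let $F_1$ be a rearrangement of $\varphi$ ordered like $\psi_F$, and let $F_2$ be one ordered like $\psi_{F_1}$. By \eqref{D}, \eqref{star} and \eqref{chain}, $J(F_2)\ge S_q(\varphi)-\eps$ and
\begin{equation}\label{iter}
\|W_{F_1}-W_F\|_*^2+\|W_{F_2}-W_{F_1}\|_*^2\le C\eps .
\end{equation}
The profiles are $1$-Lipschitz and $q\le2$, so $\|W_{F_1}-W_F\|_\infty\le C\eps^{1/(n+2)}$. By \eqref{dpsi}, Proposition \ref{robust} applies to $F_1$ with $\chi=\psi_F$. It also applies to $F_\star$ with $\chi=\psi_{F_\star}$.

Consequently $F_2=F[a]$ and $F_\star=F[a_\star]$, where the intervals are superlevel sets of $\psi_{F_1}$ and $\psi_{F_\star}$ respectively. Since $F_\star$ is the maximiser, \eqref{strong} gives
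\begin{equation}\label{shift}
\int_\Lambda\mu\,(a-a_\star)^2\,d\lambda\le C\eps .
\end{equation}

Fix $\lambda$ and write $\mu=\mu(\lambda)$. Both fluxes are comparable to $r$. So there is $c_2$ such that a superlevel interval with left endpoint below $c_2$ has right endpoint $1$. Thus $a$ and $a_\star$ lie in $[\min\{c_2,1-\mu\},1-\mu]$: either they are equal, or both are at least $c_2$. Moreover, each interval contains the maximum point of its flux. So if $\mu\le c_0/2$, both intervals lie in $\{s\le1-c_0/2\}$.

If $a\ne a_\star$, slide one interval $(t,t+\mu)$ onto the other. The derivative of its profile with respect to $t$ is
\[
\tfrac1n\big((t+\mu)^{-\theta}\ind_{\{s<t+\mu\}}-t^{-\theta}\ind_{\{s<t\}}\big).
\]
Since $t\ge c_2$, this is bounded in modulus by $C(\mu+\ind_{(t,t+\mu)})$. The weight $(1-r)^{q-2}$ is integrable, and it is bounded on $(t,t+\mu)$ when $\mu\le c_0/2$. So the derivative has norm $\|\cdot\|_*$ at most $C\sqrt\mu$. Integrating in $t$ and $\lambda$, and using \eqref{shift}, we obtain
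\[
\|W_{F_2}-W_{F_\star}\|_*\le C\int_\Lambda\sqrt\mu\,|a-a_\star|\,d\lambda\le C\sqrt\eps .
\]
With \eqref{iter} and \eqref{star} this gives $D(F,F_\star)\le C\eps$. We conclude because
\[
q\int\psi_{F_\star}(F_\star-F)=J(F_\star)-J(F)+D(F,F_\star).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{stab2}]
\emph{The length of the gradient.} By Proposition \ref{robust}, $|\{|\psi_{F_\star}-\tau|\le t\}|\le C\sqrt t$ for all $\tau$ and $t>0$. We apply \eqref{HL} with $G=F_\star$ and $\chi=\psi_{F_\star}$. The integral over $\Delta_\lambda$ is then at least $c|\Delta_\lambda|^3$, and Proposition \ref{lin} gives
\[
\int_\Omega|f-F_\star(\rho)|\,dx\le C\eps^{1/3}.
\]
By \eqref{mean} and \eqref{inward},
\begin{equation}\label{Y3}
\sup Y+\int_0^1\frac Yr\,dr\le C\eps^{1/3}.
\end{equation}
Each superlevel set of $F_\star$ is an interval. So the corresponding superlevel sets of $F_\star(\rho)\ind_\Omega$ and $|\nabla U|$ differ by a volume at most $4\sup Y$. Therefore
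\begin{equation}\label{length}
\big\||\nabla v|-|\nabla U|\big\|_{L^1(\R^n)}\le C\eps^{1/3}.
\end{equation}

\emph{The direction of the gradient.} We claim that, for a.e. $r$,
\begin{equation}\label{dir}
\int_{\Sigma_r}\Big|\nu-\frac x{|x|}\Big|\,d\Hn\le C\Big(\sqrt{P_rd}+d+\frac Yr\Big).
\end{equation}
This is trivial if $d\ge P_r$, so assume $P(E_r)\le2P_r$. The field $X=x/\max\{|x|,r\}$ has non-negative divergence, equal to $n/r$ in $B_r$. By the divergence theorem,
\[
\tfrac12\Hn(\Sigma_r\cap B_{r/2})\le\int_{\Sigma_r}(1-\nu\cdot X)\,d\Hn\le d+n\frac Yr .
\]
This accounts for the part of $\Sigma_r$ inside $B_{r/2}$. Let $y$ be the point given by Theorem \ref{FJ} for $E_r$. Then $\int_{\Sigma_r}|\nu-\frac{x-y}{|x-y|}|\,d\Hn\le C\sqrt{P_rd}$, and
\[
P_r\min\{|y|,r\}\le C|B_r\triangle B_r(y)|\le C\big(Y+r\sqrt{P_rd}\big).
\]
Outside $B_{r/2}$ we have $|\frac x{|x|}-\frac{x-y}{|x-y|}|\le\frac4r\min\{|y|,r\}$. This proves \eqref{dir}.

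By the Cauchy--Schwarz inequality and \eqref{iso}, $\int_0^1g\sqrt{P_rd}\,dr\le C\sqrt\eps$. We multiply \eqref{dir} by $g\le1$ and integrate. Using \eqref{coarea}, \eqref{iso} and \eqref{Y3}, we get
\[
\int_\Omega\Big|\nabla v+|\nabla v|\frac x{|x|}\Big|\,dx\le C\eps^{1/3}.
\]
Together with \eqref{length} and Proposition \ref{domain}, this gives \eqref{stab2}.
\end{proof}

\section{Optimality of the exponents}\label{s8}

The following two examples complete the proof of Theorem \ref{T3}. Both work for every $q>1$.

\subsection{The exponent of the asymmetry}

By scaling we may take $\varphi\equiv1$. Let $h$ be small and let $\mathcal Y=x_1^2-x_2^2$ on the unit sphere. For $Ch\le t\le1$, the function $t+h\mathcal Y$ is the support function of a convex body $\mathcal C_t$. Since $\mathcal Y$ has zero mean, $|\mathcal C_t|=\omega_nt^n+O(h^2)$.

Let $\Omega$ be the interior of $\mathcal C_1$ and let $u=\operatorname{dist}(\cdot,\partial\Omega)$ in $\Omega$. Since $\mathcal C_1=\mathcal C_{1-t}+\overline{B_t}$, we have $\{u\ge t\}=\mathcal C_{1-t}$ for $0<t\le1-Ch$. Therefore $\int_\Omega u^q\,dx\ge\omega_nS_q(1)-Ch^2$. After a dilation by a factor $1+O(h^2)$, the function $u$ is admissible and $\eps\le Ch^2$.

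The boundary of $\Omega$ is the radial graph of $1+h\mathcal Y+O(h^2)$, and $\mathcal Y$ is not the restriction of an affine function. Hence $\alpha(\Omega)\ge ch$, and the exponent $2$ cannot be lowered.

\subsection{The exponent of the distance}

Now scale so that $m=1<M$; constants may depend on $M$. For the constant slope $1$, formula \eqref{z} shows that $(r^n\psi_1')'$ is positive on $(0,1/q)$ and negative on $(1/q,1)$. So $\psi_1'$ has exactly one zero $r_1\in(1/q,1)$, and this zero is simple.

Let $\kappa=1-M^{-1/2}$, and for small $\ell$ set
\[
F(r)=1+(\sqrt M-1)\ind_{\{r_1<r<r_1+\ell\}},\qquad y(r)=\kappa\min\{\ell,(r-r_1)_+\}\,e_1 .
\]
The balls $B_r(y(r))$ are nested. Define $u\ge0$ on $\Omega=B_1(y(1))$ by $\{u>W_F(r)\}=B_r(y(r))$. On the shell swept by the spheres with $r_1<r<r_1+\ell$,
\[
|\nabla u|=\frac{\sqrt M}{1+\kappa\,\nu\cdot e_1}\in[1,M],
\]
and $|\nabla u|=1$ elsewhere. So the datum $\varphi$ of $u$ equals $1$ outside $(0,C\ell)$. Moreover $\int_\Omega u^q\,dx=\omega_nJ(F)$, and $\int\varphi=\int F$ by the coarea formula.

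Let $G$ be a maximiser of $J$ in $K(\varphi)$. The set $A=\{G>1\}$ has measure at most $C\ell$, and $\psi_G$ is at least as large on $A$ as on its complement. As $\ell\to0$, we have $\psi_G\to\psi_1$ uniformly, so $A$ shrinks to $r_1$. Hence $\|W_G-W_1\|_\infty\le C\ell$, and $|\psi_G'-\psi_1'|\le C\ell$ in a fixed neighbourhood of $r_1$.

In that neighbourhood $\psi_G$ strictly increases for $r<r_1-C\ell$ and strictly decreases for $r>r_1+C\ell$. So $A$ lies within distance $O(\ell)$ of $r_1$. Thus $\psi_G-\psi_G(r_1)=O(\ell^2)$ on the support of $G-F$. By \eqref{D}, and since $\int(G-F)=0$,
\[
\eps=J(G)-J(F)\le q\int\big(\psi_G-\psi_G(r_1)\big)(G-F)\le C\ell^3 .
\]

On the other hand, the superlevel sets of $u$ are centred at $0$ for $r\le r_1$, and at $\kappa\ell e_1$ for $r\ge r_1+\ell$. Any point $x_0$ is at distance at least $\kappa\ell/2$ from one of these centres. Integrating the symmetric differences of the superlevel sets, we get
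\[
\|u\pm w(\cdot-x_0)\|_{L^1(\R^n)}\ge c\ell
\]
for every radially non-increasing $w\ge0$. This applies to $w=u^\sharp$, and to $w=U$ when $q\le n/(n-1)$. By the Sobolev inequality, no exponent below $3$ is possible in \eqref{stab2}, nor in the second term of \eqref{stab1}.\qed

\begin{thebibliography}{99}\small

\bibitem{ALM} P.~Acampora, J.~Lamboley and I.~Mazari-Fouquer. Sharp stability for the Talenti inequality. arXiv:2610.31369, 2026.

\bibitem{ALT} A.~Alvino, P.-L.~Lions and G.~Trombetti. On optimization problems with prescribed rearrangements. \emph{Nonlinear Anal.} 13:185--220, 1989.

\bibitem{AlT} A.~Alvino and G.~Trombetti. Sulle migliori costanti di maggiorazione per una classe di equazioni ellittiche degeneri. \emph{Ricerche Mat.} 27:413--428, 1978.

\bibitem{AB} V.~Amato and L.~Barbato. Quantitative comparison results for first-order Hamilton--Jacobi equations. arXiv:2407.19504, 2024.

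\bibitem{AG} V.~Amato and A.~Gentile. On the symmetric rearrangement of the gradient of a Sobolev function. \emph{Rend. Lincei Mat. Appl.} 34:433--450, 2023.

\bibitem{AGNT} V.~Amato, A.~Gentile, C.~Nitsch and C.~Trombetti. On the gradient rearrangement of functions. \emph{Math. Ann.}, 2024; arXiv:2302.11332.

\bibitem{ArT} G.~Aronsson and G.~Talenti. Estimating the integral of a function in terms of a distribution function of its gradient. \emph{Boll. Un. Mat. Ital. B (5)} 18:885--894, 1981.

\bibitem{BS} C.~Bennett and R.~Sharpley. \emph{Interpolation of Operators}. Academic Press, 1988.

\bibitem{BM} M.~F.~Betta and A.~Mercaldo. Uniqueness results for optimization problems with prescribed rearrangement. \emph{Potential Anal.} 5:183--205, 1996.

\bibitem{BLL} H.~J.~Brascamp, E.~H.~Lieb and J.~M.~Luttinger. A general rearrangement inequality for multiple integrals. \emph{J. Funct. Anal.} 17:227--237, 1974.

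\bibitem{BZ} J.~E.~Brothers and W.~P.~Ziemer. Minimal rearrangements of Sobolev functions. \emph{J. Reine Angew. Math.} 384:153--179, 1988.

\bibitem{Bu} G.~R.~Burton. Rearrangements of functions, maximization of convex functionals, and vortex rings. \emph{Math. Ann.} 276:225--253, 1987.

\bibitem{C} A.~Cianchi. On the $L^q$ norm of functions having equidistributed gradients. \emph{Nonlinear Anal.} 26:2007--2021, 1996.

\bibitem{CF} A.~Cianchi and A.~Ferone. A strengthened version of the Hardy--Littlewood inequality. \emph{J. Lond. Math. Soc. (2)} 77:581--592, 2008.

\bibitem{CFu} A.~Cianchi and N.~Fusco. Functions of bounded variation and rearrangements. \emph{Arch. Ration. Mech. Anal.} 165:1--40, 2002.

\bibitem{FP} V.~Ferone and M.~R.~Posteraro. Maximization on classes of functions with fixed rearrangement. \emph{Differential Integral Equations} 4:707--718, 1991.

\bibitem{FJ} N.~Fusco and V.~Julin. A strong form of the quantitative isoperimetric inequality. \emph{Calc. Var. Partial Differential Equations} 50:925--937, 2014.

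\bibitem{GN} E.~Giarrusso and D.~Nunziante. Symmetrization in a class of first-order Hamilton--Jacobi equations. \emph{Nonlinear Anal.} 8:289--299, 1984.

\bibitem{GMR} A.~Guerra, J.~M.~Machado and J.~P.~G.~Ramos. On the effective sharp stability of the Faber--Krahn inequality. arXiv:2609.07772, 2026.

\bibitem{Mc} R.~J.~McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128:153--179, 1997.

\bibitem{M} A.~Mercaldo. A remark on comparison results for first order Hamilton--Jacobi equations. \emph{Nonlinear Anal.} 28:1465--1477, 1997.

\bibitem{Ta} G.~Talenti. On functions whose gradients have a prescribed rearrangement. In \emph{Inequalities and Applications}, 559--571. World Scientific, 1994.

\bibitem{WL} K.~Wang and J.~Liu. The sharp quantitative fractional isocapacitary inequality. arXiv:2612.16692, 2026.

\end{thebibliography}
\end{document}
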